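\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{Ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\title{Determinantal eigenfunctions and eigenvalue multiplicities
of the Burnside process on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
{\small
Diaconis, Lin and Ram (2025) diagonalize the Burnside process on binary words
of length $n$ and find that the multiplicity of each non-zero eigenvalue is a
binomial coefficient. They conjecture that on an alphabet of any fixed size $k$
each non-zero eigenvalue has multiplicity $a\binom{n}{b}$, with $a$ and $b$
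independent of $n$. We show that the conjecture is false for every $k\geq 8$.
A family of eigenfunctions is constructed, for all $k$, from determinants of
moments indexed by sets of monomials closed under division. Each eigenvalue is
a birthday probability divided by a product of cycle lengths. Different
collections of cycle lengths can have the same product, and then one eigenvalue
belongs to eigenfunctions of several degrees. The multiplicity of a non-zero
eigenvalue is always a finite sum of terms $a\binom{n}{b}$, but the number of
terms needed can exceed $(k-1)/7$.

\medskip\noindent
\emph{Keywords:} Bose--Einstein distribution; Burnside process; Dirichlet
means; eigenvalue multiplicity; moment determinants; random permutations;
random stochastic matrices.
}

\section{Introduction and summary}

This section describes the chain, recalls the conjecture about its spectrum and
outlines the results.

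The Burnside process of Jerrum (1993) is a Markov chain for sampling an orbit
of a group action uniformly. We consider the symmetric group acting on words
$\bx\in[k]^n$ by permuting positions, where $[k]=\{1,\ldots,k\}$ and $k\geq2$.
A transition from $\bx$ has two stages. First choose a permutation uniformly
from those which fix $\bx$. Then give each of its cycles an independent uniform
letter from $[k]$, and write that letter in all positions of the cycle. Denote
the transition matrix by $K_n$. It is reversible with respect to the
Bose--Einstein distribution $\pi_n$, which is constant on orbits and gives every
orbit the same mass. In particular $K_n$ is diagonalizable. With $k$ fixed, let
$M_n(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $K_n$.

Diaconis (2005) bounds the rate of convergence of this chain. For $k=2$,
Diaconis and Zhong (2023) show that the chain lumped to orbits has discrete
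Chebyshev polynomial eigenfunctions, and they introduce a twisted version with
Hahn polynomial eigenfunctions. Feng and Paguyo (2026) give an integral
representation of $K_n$ for every $k$. This connects it with the chains of Crane
and Lalley (2013) and leads to sharp rates in total variation.

Diaconis, Lin and Ram (2025) diagonalize the unlumped binary chain. Its non-zero
eigenvalues and their multiplicities are
\begin{equation}\label{binary}
\beta_j=\frac{1}{16^{j}}\binom{2j}{j}^2,\qquad
M_n(\beta_j)=\binom{n}{2j},\qquad 0\leq j\leq n/2.
\end{equation}
Because of these large multiplicities, convergence in chi-squared distance takes
order $n/\log n$ steps from most starting states, although order $\log n$ steps
suffice in total variation. For larger alphabets they make the following
conjecture. \emph{For fixed $k$ and every non-zero eigenvalue $\lambda$ there
are integers $a_\lambda,b_\lambda$ such that}
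\begin{equation}\label{conj}
M_n(\lambda)=a_\lambda\binom{n}{b_\lambda}\quad\text{for all }n.
\end{equation}

In this paper we disprove (\ref{conj}). Section \ref{s:dirichlet} recalls the
description of $K_n$ by a random stochastic matrix. In Section \ref{s:degree}
this is used to attach degrees to the eigenvalues, and (\ref{conj}) becomes the
assertion that no non-zero eigenvalue occurs in two different degrees.

The main construction is in Section \ref{s:det}. Let
\begin{equation}\label{birthday}
P_r=\prod_{i=1}^{r}\Big(1-\frac{i}{k}\Big),
\end{equation}
the probability that $r+1$ independent uniform letters are distinct. A
consequence of the construction is that, for any positive integers
$l_1,\ldots,l_s$ with sum $r\leq k-1$,
\[
\frac{P_r}{(l_1+1)!\cdots(l_s+1)!}
\quad\text{is an eigenvalue in degree}\quad
\sum_{i=1}^s\frac{l_i(l_i+3)}{2}.
\]

Counterexamples are given in Section \ref{s:counter}. Since
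$6!\,2!\,2!=5!\,4!=2880$, the eigenvalue $P_7/2880$ occurs in degrees $23$ and
$24$ for every $k\geq8$. More generally there is an eigenvalue which occurs in
at least $\lfloor (k-1)/7\rfloor+1$ degrees. We do not decide whether
(\ref{conj}) holds for the five alphabet sizes $3\leq k\leq7$.

\section{The Burnside process and Dirichlet means}\label{s:dirichlet}

This section collects two known formulae on which the later calculations rest.
Their short proofs are included.

Regard $\mathbb{R}^k$ as the space of functions on $[k]$, with pointwise
multiplication. Let $D=(D_1,\ldots,D_k)$ have the Dirichlet distribution with
all parameters equal to $1/k$. For $f\in\mathbb{R}^k$ write
\[
\langle f\rangle=\frac1k\sum_{j=1}^kf(j),\qquad
D(f)=\sum_{j=1}^kD_jf(j).
\]
Let $S$ be a random $k\times k$ stochastic matrix whose rows
$D^{(1)},\ldots,D^{(k)}$ are independent copies of $D$. It acts on functions by
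$(Sf)(i)=D^{(i)}(f)$. Rising factorials are denoted by
$z_{(m)}=z(z+1)\cdots(z+m-1)$.

Part (a) below is the integral representation of Feng and Paguyo (2026). Part
(b) is the classical formula for moments of Dirichlet means; for background see
Cifarelli and Regazzini (1990) and Diaconis and Kemperman (1996).

\begin{lem}\label{lem:rep}
\emph{(a)} $K_n=\E\big[S^{\otimes n}\big]$. That is,
\[
K_n(\bx,\by)=\E\Big[\prod_{t=1}^nS_{x_ty_t}\Big].
\]
\emph{(b)} If $\sigma$ is a uniform random permutation of $[m]$ and
$f_1,\ldots,f_m\in\mathbb{R}^k$, then
\begin{equation}\label{cycle}
\E\Big[\prod_{t=1}^mD(f_t)\Big]
=\E\Big[\prod_{C\text{ a cycle of }\sigma}
\Big\langle\prod_{t\in C}f_t\Big\rangle\Big].
\end{equation}
\end{lem}

\begin{proof}
(a) Give the cycles of a uniform permutation of $[m]$ independent uniform
letters, and let $Y_t$ be the letter in position $t$. The permutation can be
built one point at a time. Point $t+1$ opens a new cycle, or is inserted after
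one of the $t$ earlier points, and these $t+1$ choices are equally likely. If
letter $j$ has been used $N_j$ times so far, the conditional probability that
$Y_{t+1}=j$ is therefore $(N_j+1/k)/(t+1)$. It follows that a word $\by$ with
letter counts $m_1,\ldots,m_k$ has probability
\begin{equation}\label{polya}
\frac{1}{m!}\prod_{j=1}^k(1/k)_{(m_j)}
=\E\Big[\prod_{t=1}^mD_{y_t}\Big].
\end{equation}
A uniform permutation fixing $\bx$ consists of independent uniform permutations
of the sets $\{t:x_t=i\}$, $i\in[k]$. Apply (\ref{polya}) to the $i$th set with
$D^{(i)}$ in place of $D$, and multiply over $i$.

(b) By (\ref{polya}) the left side of (\ref{cycle}) equals
$\E\big[\prod_tf_t(Y_t)\big]$. Conditioning on the permutation gives the right
side.
\end{proof}

\section{Decomposition of the spectrum by degree}\label{s:degree}

This section reduces the conjecture to a question about a sequence of operators
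which do not depend on $n$. Passing to tensor powers and sorting eigenfunctions
by total degree is a standard way of accounting for multiplicities in chains on
words and compositions; see Zhou and Lange (2009) and Diaconis and Griffiths
(2019).

Let $V$ be the quotient of $\mathbb{R}^k$ by the constant functions. Since $S$
fixes constants it induces a random linear map $A$ on $V$. Define
\[
T_m=\E\big[A^{\otimes m}\big]\quad\text{on }V^{\otimes m},\qquad m\geq0,
\]
with $T_0=1$. Let $a_m(\lambda)$ be the multiplicity of $\lambda$ as a root of
the characteristic polynomial of $T_m$. We say that $\lambda$ \emph{occurs in
degree} $m$ if $a_m(\lambda)\geq1$.

\begin{thm}\label{thm:degree}
\emph{(a)} For every $\lambda$ and $n$,
\begin{equation}\label{mult}
M_n(\lambda)=\sum_{m=0}^na_m(\lambda)\binom{n}{m}.
\end{equation}
\emph{(b)} A non-zero eigenvalue $\lambda$ occurs in only finitely many degrees.
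Thus $M_n(\lambda)$ is a polynomial in $n$.

\noindent\emph{(c)} A non-zero eigenvalue which occurs in exactly one degree
satisfies (\ref{conj}). If it occurs in two or more degrees then, for any
$a$ and $b$, the equation $M_n(\lambda)=a\binom{n}{b}$ holds for only finitely
many $n$.
\end{thm}

\begin{proof}
(a) Fix a basis of $\mathbb{R}^k$ whose first element is the constant function
$1$. In this basis
\[
S=\begin{pmatrix}1&*\\0&A\end{pmatrix}.
\]
The tensor power $S^{\otimes n}$ then has blocks indexed by pairs of subsets
$I,J\subseteq[n]$. The $(I,J)$ block vanishes unless $I\subseteq J$, and the
$(I,I)$ block is $A^{\otimes|I|}$. Take expectations and use Lemma
\ref{lem:rep}(a). The matrix of $K_n$ is block triangular, with one diagonal
block $T_{|I|}$ for each $I$. Its characteristic polynomial is the product of
those of the diagonal blocks, which gives (\ref{mult}).

(b) Give $V$ the norm $\|f\|=\max f-\min f$. Let $\epsilon$ be the smallest entry
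of $S$, which is positive almost surely, and put $\delta=1-k\epsilon\in[0,1)$.
Subtracting $\epsilon$ from every entry of $S$ changes $Sf$ by a constant, and
leaves a non-negative matrix with row sums $\delta$. Hence $\|A\|\leq\delta$.

Give $V^{\otimes m}$ the projective tensor norm. The norm of a tensor is the
infimum of $\sum_i\prod_t\|f_{it}\|$ over its representations as
$\sum_if_{i1}\otimes\cdots\otimes f_{im}$. Then
$\|A^{\otimes m}\|\leq\delta^m$, so every eigenvalue of $T_m$ has modulus at most
$\E[\delta^m]$. This tends to zero by dominated convergence.

(c) The first assertion is immediate from (\ref{mult}). The second follows from
(b), because the polynomials $\binom{n}{m}$, $m\geq0$, are linearly independent.
\end{proof}

\begin{rmk}
When $k=2$ the space $V$ is one-dimensional and $A=S_{11}-S_{21}$ is the
difference of two independent arcsine variables. Each $T_m$ is then a single
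number. The odd moments of $A$ vanish, and the even moments are strictly
decreasing because $0<|A|<1$ almost surely. This accounts for the
multiplicities in (\ref{binary}). When $k\geq3$ the operator $T_m$ acts on a
space of dimension $(k-1)^m$, and eigenvalues from different degrees can
interleave.
\end{rmk}

\section{Determinantal eigenfunctions}\label{s:det}

This section constructs explicit eigenvalues of $T_m$ for every alphabet size.

For multi-indices $\alpha,\beta\in\{0,1,2,\ldots\}^s$ write
$|\alpha|=\sum_i\alpha_i$ and
$\binom{\alpha}{\beta}=\prod_i\binom{\alpha_i}{\beta_i}$, and let
$\beta\leq\alpha$ denote the coordinatewise order. A finite set $\A$ of
multi-indices is a \emph{down-set} if $\alpha\in\A$ and $\beta\leq\alpha$ imply
$\beta\in\A$. Equivalently, the corresponding set of monomials is closed under
division. The elements of $\A$ are listed in a fixed order in which $|\alpha|$
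is non-decreasing, so $0$ comes first.

Suppose that $\A$ has $r+1$ elements. Let $\bu=(u_1,\ldots,u_s)$ and
$\bv=(v_1,\ldots,v_r)$ be lists of functions on $[k]$. Put $v_0=1$ and
$\bu^\alpha=\prod_iu_i^{\alpha_i}$, and define
\begin{equation}\label{Phi}
\Phi(\bu,\bv)=\det G,\qquad
G_{\alpha j}=\langle\bu^\alpha v_j\rangle,\qquad
\alpha\in\A,\quad 0\leq j\leq r.
\end{equation}
We write $S\bu=(Su_1,\ldots,Su_s)$, and similarly $S\bv$.

\begin{thm}\label{thm:det}
Let $\A$ be a down-set with $r+1$ elements, where $1\leq r\leq k-1$. Put
\begin{equation}\label{mlambda}
m=\sum_{\alpha\in\A\setminus\{0\}}(|\alpha|+1),\qquad
\lambda=P_r\prod_{\alpha\in\A\setminus\{0\}}\frac{1}{|\alpha|+1}.
\end{equation}
\emph{(a)} $\Phi$ is a non-zero homogeneous polynomial of degree $m$. It is
unchanged when a constant is added to any of $u_1,\ldots,u_s,v_1,\ldots,v_r$.

\noindent\emph{(b)} For all $\bu$ and $\bv$,
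\begin{equation}\label{eigen}
\E\big[\Phi(S\bu,S\bv)\big]=\lambda\,\Phi(\bu,\bv).
\end{equation}
\emph{(c)} $\lambda$ occurs in degree $m$. In particular
$M_n(\lambda)\geq\binom{n}{m}$.
\end{thm}

\begin{proof}
(a) Every term in the expansion of the determinant has degree
$d_i=\sum_{\alpha\in\A}\alpha_i$ in $u_i$ and degree one in each of
$v_1,\ldots,v_r$. The total degree is $d_1+\cdots+d_s+r=m$.

Adding a constant to $v_j$ adds a multiple of column $0$ to column $j$. If
$\boldsymbol{c}$ is a list of constants then
\[
(\bu+\boldsymbol{c})^\alpha
=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}
\boldsymbol{c}^{\alpha-\beta}\bu^\beta .
\]
Every $\beta$ in this sum belongs to $\A$. Replacing $\bu$ by
$\bu+\boldsymbol{c}$ therefore multiplies $G$ on the left by a triangular matrix
with unit diagonal. Neither operation changes the determinant.

To see that $\Phi\neq0$, choose $\bu$ so that the map
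$x\mapsto(u_1(x),\ldots,u_s(x))$ takes $[k]$ onto $\A$. This is possible because
$k\geq r+1$. The matrix $\big(\binom{\beta}{\alpha}\big)_{\alpha,\beta\in\A}$ is
triangular with unit diagonal, so the $r+1$ functions
$\prod_i\binom{u_i}{\alpha_i}$, $\alpha\in\A$, are linearly independent on
$[k]$. They lie in the span of the $r+1$ functions $\bu^\alpha$, $\alpha\in\A$,
which are therefore also linearly independent. Take $v_0,\ldots,v_r$ to be the
functions $\bu^\alpha$ in order. Then $G$ is their Gram matrix and $\det G>0$.

\medskip\noindent
(b) Write $D(\bu)^\alpha=\prod_iD(u_i)^{\alpha_i}$. The $(\alpha,j)$ entry of
the matrix which defines $\Phi(S\bu,S\bv)$ is
\[
\frac1k\sum_{i=1}^kD^{(i)}(\bu)^\alpha\,D^{(i)}(v_j).
\]
This includes $j=0$, since $D^{(i)}(1)=1$. Expanding by linearity in each column,
as in the identity of Andr\'eief (1886),
\[
\Phi(S\bu,S\bv)=\frac{1}{k^{r+1}}\sum_{i_0,\ldots,i_r\in[k]}
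\det\Big(D^{(i_j)}(\bu)^\alpha\,D^{(i_j)}(v_j)\Big)_{\alpha,j}.
\]
If two of the indices $i_j$ agree, the corresponding columns are multiples of
the same vector and the determinant vanishes. There are $k^{r+1}P_r$ choices of
distinct indices. For each of these the columns are independent, so the
expectation may be taken inside the determinant. Hence
\begin{equation}\label{step1}
\E\big[\Phi(S\bu,S\bv)\big]=P_r\det H,\qquad
H_{\alpha j}=\E\big[D(\bu)^\alpha D(v_j)\big].
\end{equation}

We now calculate $H_{\alpha j}$ from (\ref{cycle}). Put $a=|\alpha|$. There are
$a+1$ points: $\alpha_i$ of them carry the function $u_i$, and one marked point
carries $v_j$. Let $J$ be a given set of $b$ unmarked points. The cycle through
the marked point consists of that point and $J$ with probability
\begin{equation}\label{marked}
\frac{b!\,(a-b)!}{(a+1)!}.
\end{equation}
Given this event, the other $a-b$ points are permuted uniformly. There are
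$\binom{\alpha}{\beta}$ sets $J$ which contain $\beta_i$ points carrying $u_i$
for each $i$. For such a set the marked cycle contributes
$\langle\bu^\beta v_j\rangle$, and by (\ref{cycle}) the other cycles contribute
$\E[D(\bu)^{\alpha-\beta}]$ on average. Therefore
\begin{equation}\label{step2}
H_{\alpha j}=\sum_{\beta\leq\alpha}L_{\alpha\beta}\,
\langle\bu^\beta v_j\rangle,
\end{equation}
where
\[
L_{\alpha\beta}=\binom{\alpha}{\beta}
\frac{|\beta|!\,(|\alpha|-|\beta|)!}{(|\alpha|+1)!}\,
\E\big[D(\bu)^{\alpha-\beta}\big].
\]
The coefficients $L_{\alpha\beta}$ depend on $\bu$ but not on $j$. Set
$L_{\alpha\beta}=0$ unless $\beta\leq\alpha$. Because $\A$ is a down-set,
(\ref{step2}) says that $H=LG$, where $L=(L_{\alpha\beta})_{\alpha,\beta\in\A}$
is triangular. Its diagonal entries are $L_{\alpha\alpha}=1/(|\alpha|+1)$, so
\[
\det H=\Phi(\bu,\bv)\prod_{\alpha\in\A}\frac{1}{|\alpha|+1}.
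\]
Substituting in (\ref{step1}) gives (\ref{eigen}).

\medskip\noindent
(c) By (a), $\Phi$ is a polynomial on $V^{s+r}$ which is homogeneous of degree
$d_i$ in $u_i$ and linear in each $v_j$. Divide the first $m-r$ factors of
$V^{\otimes m}$ into consecutive blocks of sizes $d_1,\ldots,d_s$. By
polarization there is a unique linear functional $\varphi$ on $V^{\otimes m}$
which is invariant under permutations within these blocks and satisfies
\begin{equation}\label{polar}
\varphi\big(u_1^{\otimes d_1}\otimes\cdots\otimes u_s^{\otimes d_s}
\otimes v_1\otimes\cdots\otimes v_r\big)=\Phi(\bu,\bv).
\end{equation}
It is non-zero because $\Phi$ is. The operator $T_m$ commutes with permutations
of the factors, so $\varphi\circ T_m$ has the same invariance. By (b) it takes
the value $\lambda\Phi(\bu,\bv)$ on the tensor in (\ref{polar}). Uniqueness
gives $\varphi\circ T_m=\lambda\varphi$, so $\lambda$ is an eigenvalue of $T_m$.
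The bound on $M_n(\lambda)$ follows from (\ref{mult}).
\end{proof}

\begin{cor}\label{cor:axes}
Let $l_1,\ldots,l_s$ be positive integers with sum $r\leq k-1$. Then
\[
\frac{P_r}{(l_1+1)!\cdots(l_s+1)!}
\quad\text{occurs in degree}\quad
\sum_{i=1}^s\frac{l_i(l_i+3)}{2}.
\]
\end{cor}

\begin{proof}
Let $\A$ consist of $0$ and the multi-indices $je_i$ for $1\leq i\leq s$ and
$1\leq j\leq l_i$, where $e_i$ is the $i$th unit vector. This is a down-set with
$r+1$ elements. On the $i$th axis $|\alpha|+1$ takes the values
$2,3,\ldots,l_i+1$. Their product is $(l_i+1)!$ and their sum is
$l_i(l_i+3)/2$.
\end{proof}

\begin{rmk}
The proof also gives eigenfunctions on words. Compose $\varphi$ with the
quotient map from $(\mathbb{R}^k)^{\otimes m}$ to $V^{\otimes m}$. The result is
a signed measure $\nu$ on $[k]^m$ with $\nu K_m=\lambda\nu$. By reversibility
$g=\nu/\pi_m$ satisfies $K_mg=\lambda g$. By Lemma \ref{lem:rep}(a) the letters
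in any $m$ distinct positions $t_1,\ldots,t_m$ of a longer word evolve according
to $K_m$. Hence $g(x_{t_1},\ldots,x_{t_m})$ is an eigenfunction of $K_n$ with
eigenvalue $\lambda$.
\end{rmk}

\begin{rmk}
The first few cases of Corollary \ref{cor:axes} are as follows.
\[
\begin{array}{c|ccccccc}
(l_1,\ldots,l_s)&(1)&(1,1)&(2)&(1,1,1)&(2,1)&(1,1,1,1)&(3)\\ \hline
\text{degree}&2&4&5&6&7&8&9\\[2pt]
\text{eigenvalue}&\frac{P_1}{2}&\frac{P_2}{4}&\frac{P_2}{6}&\frac{P_3}{8}
&\frac{P_3}{12}&\frac{P_4}{16}&\frac{P_3}{24}
\end{array}
\]
For $k=2$ only the first column applies, and it gives $\beta_1=1/4$ in degree
$2$, in agreement with (\ref{binary}). For $k=3$ the first three columns give
$1/3$, $1/18$ and $1/27$.
\end{rmk}

\section{Eigenvalues which occur in several degrees}\label{s:counter}

This section combines Theorems \ref{thm:degree} and \ref{thm:det} to disprove
the conjecture.

In (\ref{mlambda}) the factor $1/(|\alpha|+1)$ is the probability that a uniform
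permutation of $|\alpha|+1$ points is a single cycle. For given $r$ the
eigenvalue depends only on the product of these cycle lengths, while the degree
is their sum. Replacing lengths $3$ and $4$ by lengths $2$ and $6$ preserves the
product and increases the sum by one. It remains to make this exchange between
two down-sets.

\begin{thm}\label{thm:counter}
\emph{(a)} Let $k\geq8$. The non-zero eigenvalue
\[
\lambda=\frac{(k-1)(k-2)\cdots(k-7)}{2880\,k^7}
\]
occurs in degrees $23$ and $24$. There are no $a,b$ such that
$M_n(\lambda)=a\binom{n}{b}$ for infinitely many $n$. In particular
(\ref{conj}) is false for every $k\geq8$.

\noindent\emph{(b)} Let $t\geq1$ and $k\geq7t+1$. The non-zero eigenvalue
$P_{7t}/2880^t$ occurs in each of the degrees $23t,23t+1,\ldots,24t$. The unique
expansion of its multiplicity in the binomial coefficients $\binom{n}{m}$ has at
least $t+1$ non-zero terms.
\end{thm}

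\begin{proof}
(a) Apply Corollary \ref{cor:axes} to the lists $(4,3)$ and $(5,1,1)$, both of
which have sum $7\leq k-1$. For the first list the product of factorials is
$5!\,4!=2880$ and the degree is $14+9=23$. For the second the product is
$6!\,2!\,2!=2880$ and the degree is $20+2+2=24$. Thus $\lambda=P_7/2880$ occurs
in both degrees, and Theorem \ref{thm:degree}(c) applies.

(b) For $0\leq j\leq t$, join together $j$ copies of $(5,1,1)$ and $t-j$ copies
of $(4,3)$. The resulting list has sum $7t$, product of factorials $2880^t$ and
degree $23t+j$. Now apply Corollary \ref{cor:axes} and (\ref{mult}).
\end{proof}

\begin{Ex}
For particular alphabets the failure appears with much shorter words. Take
$k=12$, so that $P_4=\frac23P_3$. The last two columns of the table in Section
\ref{s:det} then have the same eigenvalue,
\[
\frac{P_4}{16}=\frac{P_3}{24}=\frac{55}{2304},
\]
which therefore occurs in degrees $8$ and $9$.
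\end{Ex}

\begin{rmk}
The coincidence in Theorem \ref{thm:counter} depends on the permutation being
uniform. In the twisted process of Diaconis and Zhong (2023), a permutation
fixing $\bx$ is chosen with probability proportional to
$\theta^{\#\text{cycles}}$, where $\theta>0$. Lemma \ref{lem:rep} then holds with
Dirichlet parameters $\theta/k$ and with $\sigma$ weighted in the same way, and
(\ref{marked}) becomes $\theta\,b!\,\theta_{(a-b)}/\theta_{(a+1)}$. The proof of
Theorem \ref{thm:det} is otherwise unchanged, and gives the eigenvalue
\[
P_r\prod_{\alpha\in\A}\frac{|\alpha|!}{(\theta+1)_{(|\alpha|)}}.
\]
The eigenvalues for the lists $(5,1,1)$ and $(4,3)$ have ratio
\[
\frac{10(\theta+2)}{(\theta+4)(\theta+5)},
\]
which equals $1$ for $\theta>0$ only when $\theta=1$.
\end{rmk}

\begin{rmk}
The statement which holds for every alphabet is Theorem \ref{thm:degree}: the
multiplicity of a non-zero eigenvalue is a finite combination of binomial
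coefficients with non-negative integer coefficients. One term suffices for
$k=2$, and by Theorem \ref{thm:counter}(b) no fixed number of terms suffices for
all $k$. For $3\leq k\leq7$ it remains open whether the non-zero spectra of
$T_0,T_1,T_2,\ldots$ are pairwise disjoint.
\end{rmk}

\end{document}
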